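\documentclass[a4paper]{amsart}

\usepackage{amssymb,a4wide,enumerate}
\usepackage{hyperref}

\newtheorem{Satz}{Theorem}[section]
\newtheorem{Proposition}[Satz]{Proposition}
\newtheorem{Lemma}[Satz]{Lemma}
\newtheorem*{Hauptsatz}{Main Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Satz]{Definition}
\newtheorem{Bemerkung}[Satz]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{width}

\begin{document}

\title{Scalar and mean curvature comparison via a harmonic deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


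\begin{abstract}
We give a short proof of R\"ade's comparison and rigidity theorem for Riemannian bands of dimension $n\leq7$. Rigidity is obtained from one explicit variation of the metric, built from a harmonic function. The proof uses $\mu$-bubbles only under strict inequalities, and it needs neither an obstacle problem nor the construction and continuation of a constant mean curvature foliation.
\end{abstract}

\maketitle

\section{Introduction}

We study lower scalar curvature bounds on \emph{bands}, in the setting of Gromov \cite{Gro18} and R\"ade \cite{Rae23}.

\begin{Definition}
Let $X$ be a compact connected manifold of dimension $n\geq2$ whose boundary components are sorted into two non-empty groups $\p_-X$ and $\p_+X$. Then $X$ is called a \emph{band}. Its \emph{width} with respect to a Riemannian metric $g$ is $\wid(X,g)=\dist_g(\p_-X,\p_+X)$.
\end{Definition}

\begin{Bemerkung}
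Throughout, $m=n-1$ and $\Delta=\tr\nabla^2$. We write $\nu$ for the outer unit normal of $\p X$ and $H=H(\p X,g)=\dive_{\p X}\nu$ for its mean curvature, so that $H=m$ for the unit ball in $\R^n$.
\end{Bemerkung}

Gromov \cite{Gro18} bounded the width of $T^{n-1}\times[-1,1]$ in terms of a positive lower bound for the scalar curvature. Cecchini and Zeidler \cite{CZ24} used the Dirac operator to compare spin bands with warped products. R\"ade \cite{Rae23}, building on \cite{Gro19}, proved such a comparison for all oriented bands of dimension at most seven in which no separating hypersurface carries positive scalar curvature. His theorem, stated in Section \ref{section:results}, consists of a width estimate and a rigidity statement.

Most of the work lies in the rigidity statement. Since the boundary is only a weak barrier, R\"ade solves an obstacle problem and applies a strong maximum principle to the minimizer. He then analyzes equality in the stability inequality, builds a constant mean curvature foliation by the implicit function theorem, and controls its leaves with a second $\mu$-bubble. An induction over components and a continuation argument carry the foliation across the band.

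The foliation technique comes from the local splitting theorem of Andersson, Cai and Galloway \cite{ACG08}. It also underlies the closest other results: the rigidity theorem of Eichmair, Galloway and Mendes \cite[Corollary 1.4]{EGM21}, which assumes a torus-like topology, and the recent spectral version of Chai and Sun \cite{CS26} for torical bands.

There is an older way to prove rigidity, due to Bourguignon and Kazdan--Warner \cite{KW75}: one deforms a non-rigid metric until the inequalities become strict. When the curvature bounds are zero, this gives Ricci flatness, after which a splitting theorem for Ricci curvature applies; see for instance \cite{CRZ23,WWXZ26}. For a negative bound, Huang and Jang \cite{HJ21} treat asymptotically locally hyperbolic manifolds by means of a surjectivity theorem for the scalar curvature map and a uniqueness theorem for static metrics.

In this article we show that on a band a suitable deformation can be written down explicitly, for zero and negative bounds at once. Let $u$ be the harmonic function which equals $0$ on $\p_-X$ and $1$ on $\p_+X$. We vary $g$ in the direction
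\begin{equation}\label{eq:direction}
du\otimes du-\frac{|du|^2}{n-1}\,g.
\end{equation}
To first order this preserves the boundary inequality and improves the interior inequality by a sum of squares. If the squares vanish identically, they say that $g$ is a warped product. Otherwise a small conformal correction makes all inequalities strict, and a single $\mu$-bubble gives a contradiction. Thus, beyond what is needed for the width estimate, the splitting costs one Dirichlet problem and one Neumann problem for the Laplacian.

\section{Comparison Results}\label{section:results}

\begin{Definition}
A closed embedded hypersurface in a band $X$ is \emph{separating} if it meets every path from $\p_-X$ to $\p_+X$. It may be disconnected.
\end{Definition}

\begin{Definition}
Let $\varphi:[a,b]\to\R_+$ be smooth. It is \emph{strictly $\log$-concave} if $(\log\varphi)''<0$ and \emph{$\log$-constant} if $(\log\varphi)''=0$. In the second case $\varphi$ is an exponential function, which we regard as defined on $\R$. A \emph{model space over a scalar flat base} is a warped product
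$$(M,g_\varphi)=\left(N\times[a,b],\varphi^2g_N+dt^2\right)$$
of constant scalar curvature, where $(N,g_N)$ is closed and scalar flat and $\varphi$ is of one of these two types. We put $\p_-M=N\times\{a\}$ and $\p_+M=N\times\{b\}$.
\end{Definition}

\begin{Hauptsatz}[R\"ade \cite{Rae23}]
Let $(X^n,g)$ be an oriented Riemannian band with $2\leq n\leq7$ in which no separating hypersurface admits a metric of positive scalar curvature. Suppose that $(M^n,g_\varphi)$ is a model space over a scalar flat base with
\begin{itemize}
\item[$\triangleright$] $\Sc(X,g)\geq\Sc(M,g_\varphi)$,
\item[$\triangleright$] $H(\p_\pm X,g)\geq H(\p_\pm M,g_\varphi)$.
\end{itemize}
Then the following holds.
\begin{enumerate}
\item\label{itm:A} For strictly $\log$-concave $\varphi$ one has $\wid(X,g)\leq\wid(M,g_\varphi)$.
\item\label{itm:B} For $\log$-constant $\varphi$ there are a closed Ricci flat manifold $(\hat N,g_{\hat N})$ and an interval $[c,d]$ such that $(X,g)$ is isometric to $(\hat N\times[c,d],\varphi^2g_{\hat N}+dt^2)$.
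\end{enumerate}
\end{Hauptsatz}

The proof is organized around the two quantities which govern Gromov's $\mu$-bubbles.

\begin{Definition}
For a metric $g$ and a smooth function $h$ on a band $X$ let
$$Q(g,h)=\Sc(X,g)+\frac nm h^2-2|dh|_g\ \text{ on }X,\qquad B(g,h)=H(\p_\pm X,g)\mp h\ \text{ on }\p_\pm X.$$
We call $(g,h)$ a \emph{strict pair} if $Q(g,h)>0$ and $B(g,h)>0$ everywhere.
\end{Definition}

\begin{Proposition}\label{prop:alternative}
Let $(X^n,g)$ be a Riemannian band of any dimension $n\geq2$ and let $h$ be a constant with $Q(g,h)\geq0$ and $B(g,h)\geq0$. If $X$ carries no strict pair, then $(X,g)$ is isometric to
$$\left(\p_-X\times[0,L],\,e^{2ht/m}\gamma+dt^2\right)$$
for some $L>0$, where $\gamma$ is the metric induced on $\p_-X$.
\end{Proposition}

\begin{Proposition}\label{prop:bubble}
If $2\leq n\leq7$ and the band $X^n$ carries a strict pair, then some separating hypersurface in $X$ admits a metric of positive scalar curvature.
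\end{Proposition}

We prove these in Sections \ref{section:warped} and \ref{section:bubbles} and combine them in Section \ref{section:proof}. Apart from textbook material, the only result used without proof is the interior regularity of minimizers, stated as Theorem \ref{thm:reg}. It is also the only place where $n\leq7$ enters. Orientability is never used.

\begin{Bemerkung}
Proposition \ref{prop:bubble} and its application to part \eqref{itm:A} are the standard $\mu$-bubble argument \cite{Gro19,Zhu21,CL24,Rae23}, which we include in full. Our contribution is the proof of Proposition \ref{prop:alternative}, and in particular Lemma \ref{lem:variation}, which we have not seen elsewhere.

Several of its ingredients are familiar. The sum of squares in Lemma \ref{lem:kato} comes from the refined Kato inequality \cite{Yau75}, whose equality case Li and Wang \cite{LW01} used to obtain warped products under Ricci curvature bounds. Adding $du\otimes du$ to a metric and then changing it conformally is the pattern of the Jang reduction of Schoen and Yau \cite{SY81}. In dimension three, Stern \cite{St22} and Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ22} derive scalar curvature rigidity from harmonic maps and spacetime harmonic functions, respectively. They apply the Gauss--Bonnet theorem to level sets, which we do not need.
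\end{Bemerkung}

\section{Warped products}\label{section:warped}

\subsection{Basics}
For any warped product $g_\varphi=\varphi^2g_N+dt^2$ on $M=N\times[a,b]$ put $h_\varphi=m\varphi'/\varphi$. Then
\begin{equation}\label{eq:warped}
\begin{gathered}
\Sc(M,g_\varphi)+\frac nm h_\varphi^2+2h_\varphi'=\varphi^{-2}\Sc(N,g_N),\\
H(\p_-M,g_\varphi)=-h_\varphi(a),\qquad H(\p_+M,g_\varphi)=h_\varphi(b).
\end{gathered}
\end{equation}
For a symmetric $2$-tensor $k$ on a Riemannian $n$-manifold let $\Sc'(k)$ and $H'(k)$ be the derivatives at $s=0$ of the scalar curvature and the boundary mean curvature of $g+sk$. They are linear in $k$, and by \cite[Theorem 1.174]{Be87}
\begin{equation}\label{eq:lin}
\Sc'(k)=\dive\dive k-\Delta\tr k-\langle\Ric,k\rangle.
\end{equation}
In a conformal direction one has
\begin{equation}\label{eq:conf}
\Sc'(fg)=-f\Sc-m\Delta f,\qquad H'(fg)=-\tfrac12fH+\tfrac m2\p_\nu f.
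\end{equation}

\subsection{Recognizing a Warped Product}
For the rest of this section $(X,g)$ is a Riemannian band and $h$ is a constant such that
$$Q:=Q(g,h)=\Sc+\frac nmh^2\geq0,\qquad B:=B(g,h)\geq0.$$
Let $u\in C^\infty(X)$ solve $\Delta u=0$ with $u=0$ on $\p_-X$ and $u=1$ on $\p_+X$. Put $w=|du|$ and note that $w^2$ is smooth. We have $0<u<1$ in the interior, and by the Hopf lemma $\nabla u=\pm w\nu\neq0$ on $\p_\pm X$. Along the boundary $0=\Delta u=\nabla^2u(\nu,\nu)+H\p_\nu u$. Therefore
\begin{equation}\label{eq:boundary}
\p_\nu w=-Hw\qquad\text{and}\qquad\p_\nu(w+hu)=-Bw\leq0\qquad\text{on }\p X.
\end{equation}
Consider the continuous function
$$E=|\nabla^2u|^2+\frac nm\Bigl(h^2w^2-|h|\,|d(w^2)|\Bigr).$$

\begin{Lemma}\label{lem:kato}
We have $E\geq0$. If $E\equiv0$, then $(X,g)$ is a warped product as in Proposition \ref{prop:alternative}.
\end{Lemma}

\begin{proof}
Where $w=0$ we have $E=|\nabla^2u|^2$. At any other point let $u_{ij}$ be the components of $\nabla^2u$ in an orthonormal basis with $e_1=\nabla u/w$. Since $dw(e_j)=u_{1j}$ and $\sum_{i>1}u_{ii}=-u_{11}$,
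\begin{equation}\label{eq:squares}
E=\frac nm\bigl(|dw|-|h|w\bigr)^2+\frac{n-2}{m}\sum_{j>1}u_{1j}^2+\sum_{i,j>1}\Bigl(u_{ij}+\frac{u_{11}}{m}\delta_{ij}\Bigr)^2\geq0.
\end{equation}

Suppose that $E\equiv0$. Then $|d\log w|=|h|$ on $\{w>0\}$, so $w$ cannot tend to zero along a path of finite length in this set. As $X$ is connected, $w>0$ everywhere. We claim that
\begin{equation}\label{eq:dw}
dw=-h\,du.
\end{equation}
For $n\geq3$ the second term in \eqref{eq:squares} gives $dw=\mu\,du$ with a continuous function $\mu$, which is constant because $|\mu|=|h|$. By \eqref{eq:boundary} we have $\pm(\mu+h)\leq0$ on $\p_\pm X$, so $\mu=-h$. For $n=2$ we have $|\nabla^2u|^2=2|dw|^2=2h^2w^2$, and Bochner's formula gives
$$w\Delta w=|\nabla^2u|^2-|dw|^2+\tfrac12\Sc w^2=\tfrac12Qw^2\geq0.$$
So $w+hu$ is subharmonic with nonpositive normal derivative. By the divergence theorem it is harmonic with zero normal derivative, hence constant. This proves \eqref{eq:dw}.

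By \eqref{eq:dw} and \eqref{eq:squares} we have $u_{11}=-hw$, $u_{1j}=0$ and $u_{ij}=\frac hmw\delta_{ij}$ for $i,j>1$. Moreover $w=w_0-hu$ for a constant $w_0$. The function $t=\int_0^u(w_0-hr)^{-1}dr$ equals $0$ on $\p_-X$ and a constant $L>0$ on $\p_+X$, and it satisfies
$$dt=\frac{du}{w},\qquad|dt|=1,\qquad\nabla^2t=\frac{\nabla^2u}{w}+h\,dt^2=\frac hm(g-dt^2).$$
Its gradient flow identifies $X$ with $\p_-X\times[0,L]$ and $g$ with $\gamma_t+dt^2$, where $\p_t\gamma_t=2\nabla^2t=\frac{2h}{m}\gamma_t$. Hence $\gamma_t=e^{2ht/m}\gamma$.
\end{proof}

\subsection{The Deformation}
We now add a conformal term $2vg$ to \eqref{eq:direction}. The accompanying variation of $h$ is chosen to match that of the mean curvature.

\begin{Lemma}\label{lem:variation}
For $v\in C^\infty(X)$ put $f=2v-\frac1mw^2$ and $\ell=\frac12(w^2-f)$, and let
$$g_s=g+s(du\otimes du+fg),\qquad h_s=(1+s\ell)h.$$
Then, uniformly as $s\searrow0$,
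\begin{align}
Q(g_s,h_s)&\geq(1-sf)Q+s\bigl(E-2m\Delta v-2|h||dv|\bigr)+O(s^2),\label{eq:Qs}\\
B(g_s,h_s)&=(1+s\ell)B+sm\,\p_\nu v+O(s^2).\label{eq:Bs}
\end{align}
\end{Lemma}

\begin{proof}
Since $u$ is harmonic, $\dive(du\otimes du)=\frac12d(w^2)$. By \eqref{eq:lin} and Bochner's formula,
$$\Sc'(du\otimes du)=-\tfrac12\Delta(w^2)-\Ric(\nabla u,\nabla u)=|\nabla^2u|^2-\Delta(w^2).$$
When we add $\Sc'(fg)$ from \eqref{eq:conf}, the term $\Delta(w^2)$ cancels. Thus
\begin{align*}
\frac{d}{ds}\Big|_{s=0}\Bigl(\Sc(X,g_s)+\frac nmh_s^2\Bigr)&=|\nabla^2u|^2-2m\Delta v-f\Sc+\frac nmh^2(w^2-f)\\
&=|\nabla^2u|^2+\frac nmh^2w^2-2m\Delta v-fQ.
\end{align*}
As $h$ is constant and $2\ell=\frac nmw^2-2v$, we also have
$$2|dh_s|_{g_s}=2s|h||d\ell|+O(s^2)\leq s|h|\Bigl(\frac nm|d(w^2)|+2|dv|\Bigr)+O(s^2).$$
Together these give \eqref{eq:Qs}.

Near $\p X$ we have $du\neq0$. Following the gradient lines of $u$, we can write $g=\gamma_u+w^{-2}du^2$ there, with metrics $\gamma_u$ on the level sets. Adding $s\,du\otimes du$ only multiplies the last term by $1+sw^2$, so it divides $H$ by $\sqrt{1+sw^2}$. Hence $H'(du\otimes du)=-\frac12w^2H$. By \eqref{eq:conf} and \eqref{eq:boundary},
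$$H'(du\otimes du+fg)=-\tfrac12w^2H-\tfrac12fH+m\,\p_\nu v-w\,\p_\nu w=\ell H+m\,\p_\nu v.$$
Since $h_s=(1+s\ell)h$, this gives \eqref{eq:Bs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alternative}]
By Lemma \ref{lem:kato} it suffices to produce a strict pair when the open set $\{E>0\}$ is non-empty. Choose $\chi\in C^\infty(X)$ with support in this set and $\int_X\chi=\vol(X)+\area(\p X)$. This is the solvability condition for the Neumann problem
$$\Delta z=\chi-1\ \text{ in }X,\qquad\p_\nu z=1\ \text{ on }\p X.$$
Let $z$ be a solution, let $\lambda=1+h^2$, and put $v=-\e e^{-\lambda z}$ for $\e>0$. Then $\p_\nu v>0$ and
$$-m\Delta v-|h||dv|=\e\lambda e^{-\lambda z}\bigl(m(1-\chi)+m\lambda|dz|^2-|h||dz|\bigr).$$
This is positive wherever $\chi=0$, because $|h||dz|<1+h^2|dz|^2$. On the support of $\chi$ the function $E$ has a positive minimum. So we can fix $\e$ so small that
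$$E-2m\Delta v-2|h||dv|>0\quad\text{on all of }X.$$
For small $s>0$ the first terms on the right of \eqref{eq:Qs} and \eqref{eq:Bs} are nonnegative, and by compactness the second terms dominate the errors. Hence $(g_s,h_s)$ is a strict pair.
\end{proof}

\section{$\mu$-bubbles}\label{section:bubbles}

\subsection{Basics}
Let $(X,g)$ be a Riemannian band and $h\in C^\infty(X)$. For a set $\Omega\subset X$ of finite perimeter let $\p^*\Omega$ be its reduced boundary in the interior $\mathring X$ and let $\nu_\Omega$ be its outer unit normal; see \cite{Ma12} for background. A \emph{$\mu$-bubble} is a minimizer of
$$\mathcal A(\Omega)=\Ha^{m}(\p^*\Omega)-\int_\Omega h.$$
We use the classical interior regularity theorem in the following form.

\begin{Satz}[{see \cite[Theorem 2.2]{ZZ20} and \cite{Mo03}}]\label{thm:reg}
Let $n\leq7$ and suppose that $\Omega$ minimizes $\mathcal A$ with respect to all changes compactly supported in an open set $U\subset\mathring X$. Then, after a modification on a null set, $\Omega$ is a domain with smooth embedded boundary in $U$.
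\end{Satz}

The next lemma goes back to Kazdan--Warner, Schoen--Yau and Bourguignon \cite{KW75,SY79}. The conformal factor in its proof is the one used in \cite{GS06}.

\begin{Lemma}\label{lem:closed}
Let $(\Sigma^m,\gamma)$ be a closed connected Riemannian manifold. Each of the following conditions implies that $\Sigma$ admits a metric of positive scalar curvature.
\begin{enumerate}[(a)]
\item $\int_\Sigma\bigl(2|d\psi|^2+\Sc(\Sigma,\gamma)\psi^2\bigr)>0$ for all smooth $\psi\not\equiv0$.
\item $\Sc(\Sigma,\gamma)\geq0$ and $\gamma$ is not Ricci flat.
\end{enumerate}
\end{Lemma}

\begin{proof}
A circle satisfies neither condition, so $m\geq2$. In case (a) let $\psi>0$ be a first eigenfunction of $-2\Delta+\Sc(\Sigma,\gamma)$. Its eigenvalue is positive, and $\hat\gamma=\psi^{2/(m-1)}\gamma$ satisfies
$$\psi^{2/(m-1)}\Sc(\Sigma,\hat\gamma)=\Sc(\Sigma,\gamma)-2\frac{\Delta\psi}{\psi}+\frac{m}{m-1}\frac{|d\psi|^2}{\psi^2}>0.$$
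In case (b) we may assume $\Sc(\Sigma,\gamma)\equiv0$, since otherwise (a) holds. Then $\Ric$ is trace free and divergence free, so \eqref{eq:lin} gives $\Sc'(f\gamma-\Ric)=|\Ric|^2-(m-1)\Delta f$. Choose $f$ such that the right hand side equals the mean value of $|\Ric|^2$, which is positive. Then $\gamma+s(f\gamma-\Ric)$ has positive scalar curvature for small $s>0$.
\end{proof}

\subsection{Strict Pairs}

\begin{proof}[Proof of Proposition \ref{prop:bubble}]
Let $(g,h)$ be a strict pair and let $C_\pm^r$ be the closed $r$-neighborhood of $\p_\pm X$. For small $\delta>0$ the sets $C_\pm^{2\delta}$ are disjoint geodesic collars, and there is a smooth vector field $Z$ on $X$ with $|Z|\leq1$ and $Z=\mp\nabla\dist(\cdot,\p_\pm X)$ on $C_\pm^{2\delta}$. On $\p_\pm X$ we have $\pm(\dive Z-h)=B(g,h)>0$. After decreasing $\delta$ we may therefore assume that
\begin{equation}\label{eq:barrier}
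\pm(\dive Z-h)>0\quad\text{on }C_\pm^{2\delta}.
\end{equation}

Consider the sets $\Omega$ of finite perimeter which contain $C_-^\delta$ and miss $C_+^\delta$. For these the divergence theorem gives
$$\mathcal A(\Omega)=\area(\p_-X)+\int_{\p^*\Omega}\bigl(1-\langle Z,\nu_\Omega\rangle\bigr)+\int_\Omega(\dive Z-h).$$
By compactness and lower semicontinuity of the perimeter, $\mathcal A$ has a minimizer $\Omega$ in this class. Compare it with $(\Omega\cup C_-^{2\delta})\setminus C_+^{2\delta}$. The first integral does not increase, since its integrand is nonnegative and vanishes on the newly created boundary, where the outer normal is $Z$. By \eqref{eq:barrier} the second integral strictly decreases unless the two sets agree up to a null set. Hence we may assume that $\Omega$ contains $C_-^{2\delta}$ and misses $C_+^{2\delta}$.

Theorem \ref{thm:reg}, with $U=X\setminus(C_-^\delta\cup C_+^\delta)$, now shows that $\Sigma=\p\Omega\cap\mathring X$ is a smooth closed hypersurface. It is separating and has the unit normal $\eta=\nu_\Omega$. Let $A$ be its second fundamental form. The first variation of $\mathcal A$ gives $\tr A=\dive_\Sigma\eta=h$, and the second variation gives
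$$\int_\Sigma|d\psi|^2\geq\int_\Sigma\bigl(\Ric(\eta,\eta)+|A|^2+\p_\eta h\bigr)\psi^2\qquad\text{for all }\psi\in C^\infty(\Sigma).$$
By the Gauss equation and $|A|^2\geq h^2/m$,
$$2\bigl(\Ric(\eta,\eta)+|A|^2+\p_\eta h\bigr)=\Sc(X,g)-\Sc(\Sigma,g)+h^2+|A|^2+2\p_\eta h\geq Q(g,h)-\Sc(\Sigma,g).$$
Since $Q(g,h)>0$, every component of $\Sigma$ satisfies condition (a) of Lemma \ref{lem:closed}. (For $n=2$ this is impossible, so in that dimension there are no strict pairs.)
\end{proof}

\section{Proof of the Main Theorem}\label{section:proof}

By the hypothesis on $X$ and Proposition \ref{prop:bubble}, there is no strict pair on $X$. By \eqref{eq:warped} the curvature assumptions say that
\begin{equation}\label{eq:assumptions}
\Sc(X,g)+\frac nmh_\varphi(t)^2+2h_\varphi'(t)\geq0,\qquad H(\p_-X,g)\geq-h_\varphi(a),\qquad H(\p_+X,g)\geq h_\varphi(b).
\end{equation}
The first inequality holds at every point of $X$ and for every $t\in[a,b]$, because $\Sc(M,g_\varphi)$ is constant.

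\begin{proof}[Proof of part \eqref{itm:A}]
Here $h_\varphi'<0$. Suppose that $\wid(X,g)>\wid(M,g_\varphi)=b-a$. Choose $0<\theta<1$ and $\delta>0$ with $\theta(\wid(X,g)-2\delta)\geq b-a$. Truncating $a+\theta(\dist(\cdot,\p_-X)-\delta)$ at the values $a$ and $b$ gives a $\theta$-Lipschitz function which equals $a$ near $\p_-X$ and $b$ near $\p_+X$. Mollifying it, we obtain a smooth $\rho:X\to[a,b]$ with the same boundary values and $|d\rho|<1$.

For $h=h_\varphi\circ\rho$, the inequalities \eqref{eq:assumptions} give
$$Q(g,h)\geq2|h_\varphi'(\rho)|\,(1-|d\rho|)>0,\qquad B(g,h)\geq0.$$
Replacing $h$ by $h-\e\bigl(\rho-\frac{a+b}2\bigr)$ increases $B$ by $\e\frac{b-a}2$, and $Q$ stays positive for small $\e>0$. This yields a strict pair, a contradiction.
\end{proof}

\begin{proof}[Proof of part \eqref{itm:B}]
Here $h=h_\varphi$ is constant and $\varphi(t)=Ce^{ht/m}$ for some $C>0$. By \eqref{eq:assumptions} we have $Q(g,h)\geq0$ and $B(g,h)\geq0$. Proposition \ref{prop:alternative} shows that $(X,g)$ is isometric to
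$$\left(\hat N\times[0,L],\varphi^2g_{\hat N}+dt^2\right),\qquad\text{where }\hat N=\p_-X\text{ and }g_{\hat N}=C^{-2}\gamma.$$
In particular $\hat N$ is connected. Applying \eqref{eq:warped} to this metric gives $\Sc(\hat N,g_{\hat N})=\varphi^2Q(g,h)\geq0$. The hypersurface $\hat N\times\{L/2\}$ is separating, so $\hat N$ has no metric of positive scalar curvature. By Lemma \ref{lem:closed}(b), the metric $g_{\hat N}$ is Ricci flat.
\end{proof}

\end{document}
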